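\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\RR{\mathbb{R}^d}
\def\F{\mathcal F}
\def\Sw{\mathcal S}
\def\Y{\mathcal I}
\def\one{\boldsymbol{1}}
\def\la{\langle}
\def\ra{\rangle}
\def\Op{\mathfrak{Op}^A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Variational Proof of the Unicity of the Integrated Density of States for Relativistic Schr\"odinger Operators with Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
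\maketitle

\begin{abstract}
Iftimie, M\u antoiu and Purice proved that the density of states of a magnetic relativistic Schr\"odinger operator can be computed either from its Dirichlet eigenvalues on large open sets or from its spectral projections on the whole space. We give a short proof of their theorem based on quadratic forms. Two variational inequalities show that the Riesz means attached to the two definitions differ by at most a constant times the volume of a boundary layer. The one trace estimate that is needed comes from iterating a weighted energy inequality. No symbolic calculus, path integral, heat kernel bound or resolvent expansion is used, and the negative part of the potential may be form-bounded instead of Kato class. We also recover the existence of the density of states in the periodic case.
\end{abstract}

\section{Introduction}

The operators studied here are those of Iftimie, M\u antoiu and Purice \cite{IMP}, and we keep their labels for the hypotheses. Let $d\ge2$. A smooth function on $\RR$ belongs to $BC^\infty(\RR)$, respectively $C^\infty_{\rm pol}(\RR)$, when it and all its derivatives are bounded, respectively polynomially bounded. The magnetic field is a real $2$-form $B=\frac12\sum_{j,k}B_{jk}\,dx_j\wedge dx_k$.
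\begin{description}
\item[Hypothesis (i):] $B$ is closed and its coefficients $B_{jk}=-B_{kj}$ lie in $BC^\infty(\RR)$.
\end{description}
Fix a real $1$-form $A$ with coefficients in $C^\infty_{\rm pol}(\RR)$ and $dA=B$, and put
\begin{equation}\label{omega}
\omega(x,y):=\exp\Big(i\int_{[y,x]}A\Big),\qquad\text{so that}\qquad |\omega|=1,\quad\omega(x,x)=1,\quad\omega(y,x)=\overline{\omega(x,y)}.
\end{equation}
The gauge covariant quantization of $a(\xi):=(1+|\xi|^2)^{1/2}-1$ is
\begin{equation}\label{op}
[\Op(a)u](x):=(2\pi)^{-d}\iint e^{i\la x-y,\xi\ra}a(\xi)\,\omega(x,y)u(y)\,dy\,d\xi,\qquad u\in\Sw(\RR).
\end{equation}
It is essentially self-adjoint on $\Sw(\RR)$ \cite{IMP1}, and its closure in $L^2(\RR)$ is denoted by $H_A$. We write $\|\cdot\|$ for the norm of $L^2(\RR)$ and for the operator norm, and $\Y_1$, $\Y_2$ for the trace class and the Hilbert--Schmidt class.

\begin{description}
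\item[Hypothesis (ii):] $V=V_+-V_-$ with $0\le V_\pm\in L^1_{\rm loc}(\RR)$, and for some $\alpha\in[0,1)$, $\beta\ge0$,
\begin{equation}\label{fb}
\int V_-|u|^2dx\le\alpha\|H_0^{1/2}u\|^2+\beta\|u\|^2,\qquad u\in D(H_0^{1/2}).
\end{equation}
\end{description}
The Hamiltonian is the form sum $H=H(A;V)$ of $H_A$ and $V$; see Section 3. The theorems of \cite{IMP} are stated under the next condition, in which $p_s$ is the convolution kernel of $e^{-sH_0}$. It implies (ii), as recalled in Remark \ref{kato}.
\begin{description}
\item[Hypothesis (ii$'$):] $V=V_+-V_-$ with $0\le V_\pm\in L^2_{\rm loc}(\RR)$, and $V_-$ is in the Kato class of $H_0$, that is, $\sup_x\int_0^t(p_s*V_-)(x)\,ds\to0$ as $t\searrow0$.
\end{description}

Throughout, $\Omega$ is a non-empty bounded open subset of $\RR$, $|\Omega|$ is its Lebesgue measure, and
$$\widetilde\Omega:=\{x\in\RR\mid\dist(x,\partial\Omega)<1\}.$$
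The infinite volume limit is taken along a family $\F$ of such sets.
\begin{description}
\item[Hypothesis (iii):] Each ball $B(0;m)$, $m\in\N^*$, lies in some member of $\F$.
\item[Hypothesis (iv):] $|\widetilde\Omega|/|\Omega|\to0$ as $\F\ni\Omega\to\RR$.
\end{description}
Here ``$c_\Omega\to c$ as $\F\ni\Omega\to\RR$'' means that for each $\epsilon>0$ there is an $m$ such that $|c_\Omega-c|<\epsilon$ whenever $B(0;m)\subset\Omega\in\F$.

Let $H_\Omega$ be the Dirichlet operator, obtained by restricting the form of $H$ to functions vanishing outside $\Omega$. Let $E_\lambda(\cdot)$ denote the spectral projection for $(-\infty,\lambda]$ and $\one_\Omega$ the characteristic function of $\Omega$. The integrated density of states (IDS) is defined as the limit of either $|\Omega|^{-1}\tr E_\lambda(H_\Omega)$ or $|\Omega|^{-1}\tr[\one_\Omega E_\lambda(H)\one_\Omega]$. These quantities are finite (Sections 4 and 5). They are the distribution functions of the Borel measures given by
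$$
\int f\,d\mu^D_\Omega=|\Omega|^{-1}\tr f(H_\Omega),\qquad\int f\,d\mu_\Omega=|\Omega|^{-1}\tr[\one_\Omega f(H)\one_\Omega].
$$
One says that the {\it density of states} $\mu^D$ exists if there is a Borel measure $\mu^D$ with $\int f\,d\mu^D_\Omega\to\int f\,d\mu^D$ as $\F\ni\Omega\to\RR$, for every $f$ in the space $C_0(\R)$ of compactly supported continuous functions. The density of states $\mu$ is defined likewise from $\mu_\Omega$.

\begin{theorem}\label{main}
Assume (i), (iii), (iv), and either (ii$\,'$) or the weaker condition (ii). If one of the densities of states $\mu^D$, $\mu$ exists, then so does the other, and $\mu^D=\mu$.
\end{theorem}

All these measures are carried by $[-\beta,\infty)$. Hence, when $\mu$ exists, both limits defining the IDS exist and are equal at every $\lambda$ with $\mu(\{\lambda\})=0$.

Under (ii$'$) this is Theorem 1.1 of \cite{IMP}, where one finds the only earlier proof known to us. That proof adapts the method of \cite{DIM,I} and estimates $\one_\Omega(H+\lambda)^{-m}\one_\Omega-(H_\Omega+\lambda)^{-m}$ in trace norm. It relies on commutator expansions in the magnetic pseudodifferential calculus, a Feynman--Kac--It\^o formula, kernel bounds for semigroups with Kato class potentials, a form core theorem for $H$, and an approximation of $H_\Omega$ by high potential barriers. For non-relativistic operators there are also the approaches of \cite{N,HLMW} and that of Hundertmark and Simon \cite{HS}, who reduce the problem to the free case by a diamagnetic inequality for differences of semigroups.

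The theorem concerns traces and not trace norms, so it can be proved with trial functions. With $g_\lambda(t):=\max\{\lambda-t,0\}$, we show that for every $\Omega$
\begin{equation}\label{key}
0\le\tr[\one_\Omega\,g_\lambda(H)\one_\Omega]-\tr g_\lambda(H_\Omega)\le C_\lambda|\widetilde\Omega|.
\end{equation}
Here and below $C_\lambda$ stands for constants depending only on $\lambda,d,\alpha,\beta$. Theorem \ref{main} follows from (\ref{key}) by piecewise affine interpolation.

Several of the ideas used are known. The first inequality in (\ref{key}) is the Berezin--Lieb inequality \cite{Be,L}; see \cite{FLW} for its use with a magnetic field. Complementing it by a cut-off spectral projection as trial state is a standard device of semiclassical analysis. The closest instance is the treatment of the free fractional Laplacian by Frank and Geisinger \cite[Section 2]{FG}, where the error is computed by Fourier transform. Passing from $g_\lambda$ to other functions is also customary in that field; see \cite{F}. The L\'evy--Khinchin representation of magnetic relativistic operators is due to Ichinose and his collaborators (see \cite[Section 3]{Ic}), the non-local localization formula appears in Lieb and Yau \cite{LY}, and exponential weights in energy inequalities are familiar from Agmon's work \cite{Ag}. What we add is a way to control the error when nothing explicit is known about the spectral projection (Proposition \ref{trace}). We have not found that argument elsewhere.

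The same estimates give the second theorem of \cite{IMP}. Let $\Gamma$ be the lattice generated by a basis of $\RR$, and $F$ the half-open parallelepiped spanned by this basis.
\begin{description}
\item[Hypothesis (v):] $B$ and $V$ are invariant under translations by $\Gamma$.
\end{description}

\begin{theorem}\label{periodic}
Assume (v) and the hypotheses of Theorem \ref{main}. Then $\mu$ and $\mu^D$ exist, and
$$\int f\,d\mu=\int f\,d\mu^D=|F|^{-1}\tr_\Gamma f(H),\qquad f\in C_0(\R),$$
where $\tr_\Gamma f(H)=\tr[\one_Ff(H)\one_F]$ is Atiyah's $\Gamma$-trace.
\end{theorem}

Section 2 writes the form of $H_A$ as a double integral. From this, Section 3 derives two inequalities for the form of $H$, and Section 4 combines them into the trace estimate. Section 5 proves (\ref{key}). The two theorems are deduced in Sections 6 and 7. Apart from textbook analysis, the only result we quote is the essential self-adjointness that enters the definition of $H_A$.

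\section{The quadratic form of $H_A$}

The L\'evy density of $a$ is the positive even function
$$
n(z):=\frac1{2\sqrt\pi}\int_0^\infty(4\pi t)^{-d/2}e^{-|z|^2/4t}\,e^{-t}\,t^{-3/2}dt,\qquad z\in\RR\setminus\{0\}.
$$
It has the following properties:
\begin{equation}\label{levy}
a(\xi)=\int(1-\cos\la z,\xi\ra)\,n(z)\,dz,\qquad\int n(z)\,dz=\infty,\qquad\kappa:=\frac12\int|z|^2e^{|z|/2}n(z)\,dz<\infty.
\end{equation}
To check them, integrate first in $z$. For the first one use $\sqrt s=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-ts})t^{-3/2}dt$ with $s=1+|\xi|^2$ and $s=1$. For the last one use $|z|/2\le|z|^2/8t+t/2$, which gives $\kappa\le C\int_0^\infty e^{-t/2}t^{-1/2}dt$.

For $k\in\N^*$ put $n_k:=\min\{n,k\}\in L^1(\RR)\cap L^2(\RR)$ and $m_k:=\int n_k$, so that $m_k\to\infty$. Let $T_k$ be the bounded self-adjoint operator with kernel $\omega(x,y)n_k(x-y)$. Expanding the square and using (\ref{omega}), we have for $u\in L^2(\RR)$
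$$
m_k\|u\|^2-(T_ku,u)=\frac12\iint|u(x)-\omega(x,y)u(y)|^2n_k(x-y)\,dx\,dy.
$$
Therefore, as $k\to\infty$,
\begin{equation}\label{mono}
m_k\|u\|^2-(T_ku,u)\ \nearrow\ q_A(u):=\frac12\iint|u(x)-\omega(x,y)u(y)|^2n(x-y)\,dx\,dy\in[0,\infty].
\end{equation}

\begin{proposition}\label{form}
Assume (i).

(a) $H_A\ge0$, and its closed quadratic form $h_A$ equals $q_A$ on $D(h_A)$.

(b) Multiplication by a bounded Lipschitz function preserves $D(h_A)$.
\end{proposition}

\begin{proof}
(a) Let $u\in\Sw(\RR)$. The function $u_x:=\omega(x,\cdot)u$ belongs to $\Sw(\RR)$, with seminorms polynomially bounded in $x$, and (\ref{op}) reads $(H_Au)(x)=[a(D)u_x](x)$. For the symbols $a_k(\xi):=\int(1-\cos\la z,\xi\ra)n_k(z)dz$ we have
$$[a_k(D)u_x](x)=m_ku(x)-(n_k*u_x)(x)=m_ku(x)-(T_ku)(x).$$
Since $0\le a_k\nearrow a$, the left side tends to $(H_Au)(x)$. It is dominated by $\int a|\widehat{u_x}|\,d\xi$, which is polynomially bounded in $x$. Multiply by $\overline{u(x)}$ and integrate. Dominated convergence and (\ref{mono}) give $(H_Au,u)=q_A(u)$. In particular $H_A\ge0$.

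Being an operator core, $\Sw(\RR)$ is a form core. Given $u\in D(h_A)$, take $u_j\in\Sw(\RR)$ converging to $u$ in form norm and almost everywhere. The functions $u_j(x)-\omega(x,y)u_j(y)$ form a Cauchy sequence in $L^2(n(x-y)dx\,dy)$, whose limit must be $u(x)-\omega(x,y)u(y)$. Hence $h_A(u)=q_A(u)$.

(b) For bounded Lipschitz $\varphi$, the identity
$$\varphi(x)u(x)-\omega(x,y)\varphi(y)u(y)=\varphi(y)[u(x)-\omega(x,y)u(y)]+[\varphi(x)-\varphi(y)]u(x)$$
gives $q_A(\varphi u)\le2\|\varphi\|_\infty^2q_A(u)+2\kappa\|\nabla\varphi\|_\infty^2\|u\|^2$. Let $u$, $u_j$ be as above and let $\varphi_j\in BC^\infty(\RR)$ be mollifications converging uniformly to $\varphi$. Then the sequence $\varphi_ju_j\in\Sw(\RR)$ is bounded in form norm and tends to $\varphi u$ in $L^2(\RR)$. As $h_A$ is closed, $\varphi u\in D(h_A)$.
\end{proof}

\section{The Hamiltonian $H(A;V)$}

From now on (i) and (ii) are in force. By (\ref{levy}) and Plancherel's theorem, $q_0(u)$ is finite exactly when $u\in D(H_0^{1/2})$, and then equals $\|H_0^{1/2}u\|^2$. The triangle inequality gives $q_0(|u|)\le q_A(u)$. Applying (\ref{fb}) to $|u|$, we get $\int V_-|u|^2\le\alpha h_A(u)+\beta\|u\|^2$ on $D(h_A)$. By the KLMN theorem \cite[Theorem X.17]{RS}, the form
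$$
h(u):=h_A(u)+\int V|u|^2dx,\qquad D(h):=\{u\in D(h_A)\mid V_+^{1/2}u\in L^2(\RR)\},
$$
is closed, and it satisfies
\begin{equation}\label{lower}
h(u)\ge(1-\alpha)h_A(u)-\beta\|u\|^2.
\end{equation}
By definition $H$ is the associated self-adjoint operator; thus $H\ge-\beta$.

\begin{lemma}\label{coercive}
For every $M>0$ there is a $k$, depending only on $M,d,\alpha,\beta$, such that
$$M\|v\|^2\le h(v)+\|T_kv\|^2,\qquad v\in D(h).$$
\end{lemma}

\begin{proof}
From (\ref{lower}), (\ref{mono}) and $|(T_kv,v)|\le\|v\|^2+\|T_kv\|^2$ we get
$$h(v)+\|T_kv\|^2\ge[(1-\alpha)m_k-\beta-1]\,\|v\|^2,$$
and $m_k\to\infty$.
\end{proof}

To a non-empty compact set $X\subset\RR$ we attach the weight
$$w_X(x):=e^{-\dist(x,X)/4}.$$
It is Lipschitz, with $0<w_X\le1$, $|\nabla w_X|\le w_X$ a.e., and $w_X(y)\le e^{|x-y|/4}w_X(x)$.

\begin{lemma}\label{ims}
Let $\varphi$ be a real bounded Lipschitz function with $|\nabla\varphi|\le w_X$ a.e. If $u\in D(H)$, then $\varphi u\in D(h)$ and
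$$h(\varphi u)\le\re(\varphi Hu,\varphi u)+\kappa\|w_Xu\|^2.$$
\end{lemma}

\begin{proof}
Both $\varphi u$ and $\varphi^2u$ lie in $D(h)$, by Proposition \ref{form}(b). For real $s,t$ and complex $b,c$,
$$|sb-tc|^2=\re\big[(b-c)\overline{(s^2b-t^2c)}\big]+(s-t)^2\re(b\bar c).$$
Take $s=\varphi(x)$, $t=\varphi(y)$, $b=u(x)$, $c=\omega(x,y)u(y)$, bound $\re(b\bar c)$ by $\frac12(|b|^2+|c|^2)$, and integrate against $\frac12n(x-y)$. The potential contributes equally to $h(\varphi u)$ and $h(u,\varphi^2u)$. Using the symmetry in $x$ and $y$, we obtain
$$
h(\varphi u)\le\re h(u,\varphi^2u)+\frac12\iint[\varphi(x)-\varphi(y)]^2|u(x)|^2n(x-y)\,dx\,dy.
$$
The first term is $\re(\varphi Hu,\varphi u)$. On the ball of radius $|x-y|$ about $x$ we have $|\nabla\varphi|\le e^{|x-y|/4}w_X(x)$ a.e. Hence $[\varphi(x)-\varphi(y)]^2\le|x-y|^2e^{|x-y|/2}w_X(x)^2$, and the second term is at most $\kappa\|w_Xu\|^2$.
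\end{proof}

\begin{remark}\label{kato}
It is well known that (ii$'$) implies (ii); see \cite{CMS}. Here is the reason. Choose $t>0$ with $\sup_x\int_0^t(p_s*V_-)(x)ds\le1/4$. The operator $(H_0+1/t)^{-1}$ is convolution with $r:=\int_0^\infty e^{-s/t}p_s\,ds$. Since the $p_s$ form a convolution semigroup of probability densities, $r*V_-\le\frac14\sum_{j\ge0}e^{-j}<\frac12$. The Schur test gives $\|V_-^{1/2}(H_0+1/t)^{-1}V_-^{1/2}\|\le\frac12$, which is (\ref{fb}) with $\alpha=1/2$, $\beta=1/(2t)$.
\end{remark}

\section{Trace estimations}

\begin{lemma}\label{volume}
Let $X_1:=\{x\in\RR\mid\dist(x,X)<1\}$. Then $\|w_X\|^2\le c_d|X_1|$, where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Given $x$, the unit ball about a point of $X$ nearest to $x$ lies in $X_1$, and its points $y$ satisfy $|x-y|\le\dist(x,X)+1$. So
$$|B(0;1)|\,w_X(x)^2\le e^{1/2}\int_{X_1}e^{-|x-y|/2}dy.$$
Now integrate in $x$.
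\end{proof}

\begin{proposition}\label{trace}
For every $\lambda\in\R$ and every non-empty compact set $X$, the operator $w_XE_\lambda(H)$ is Hilbert--Schmidt and
$$\|w_XE_\lambda(H)\|_{\Y_2}^2\le C_\lambda|X_1|.$$
\end{proposition}

\begin{proof}
Write $w:=w_X$, $E:=E_\lambda(H)$, $L:=2(\beta+|\lambda|+1)$ and $K:=L^{-1}HE$. Then $\|K\|\le1/2$ and $K$ maps $\Ran E$ into itself. Let $k$ be given by Lemma \ref{coercive} for $M:=1+L^2+\kappa$. For $u\in\Ran E$, Lemma \ref{coercive} and Lemma \ref{ims} with $\varphi=w$ give
\begin{align*}
M\|wu\|^2&\le L\re(wKu,wu)+\kappa\|wu\|^2+\|T_kwu\|^2\\
&\le\|wKu\|^2+(L^2+\kappa)\|wu\|^2+\|T_kwu\|^2,
\end{align*}
that is,
\begin{equation}\label{step}
\|wu\|^2\le\|T_kwu\|^2+\|wKu\|^2.
\end{equation}
Apply (\ref{step}) to $u,Ku,K^2u,\dots$ Since $\|wK^lu\|\le2^{-l}\|u\|\to0$, it follows that
$$\|wu\|^2\le\sum_{l\ge0}\|T_kwK^lu\|^2.$$
The kernel of $T_kw$ has modulus $n_k(x-y)w(y)$, so $\|T_kw\|_{\Y_2}=\|n_k\|\,\|w\|$. Summing over an orthonormal basis of $\Ran E$, we find
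$$\|wE\|_{\Y_2}^2\le\sum_{l\ge0}4^{-l}\|T_kw\|_{\Y_2}^2=\tfrac43\|n_k\|^2\|w\|^2.$$
Lemma \ref{volume} completes the proof.
\end{proof}

\begin{corollary}\label{local}
One has $\one_\Omega E_\lambda(H)\in\Y_2$. If the Borel function $f$ is bounded on $[-\beta,\infty)$ and vanishes on $(\lambda,\infty)$, then
$$\|\one_\Omega f(H)\one_\Omega\|_{\Y_1}\le C_\lambda\|f(H)\|\,\big(|\Omega|+|\widetilde\Omega|\big).$$
\end{corollary}

\begin{proof}
For $X=\overline\Omega$ we have $\one_\Omega\le w_X$ and $X_1\subset\Omega\cup\widetilde\Omega$. It remains to write
$\one_\Omega f(H)\one_\Omega=[\one_\Omega E_\lambda(H)]f(H)[\one_\Omega E_\lambda(H)]^*$.
\end{proof}

\section{The operator $H_\Omega$}

We regard $L^2(\Omega)$ as the subspace of functions in $L^2(\RR)$ vanishing a.e.\ on $\Omega^c$. The restriction $h_\Omega$ of $h$ to $D(h)\cap L^2(\Omega)$ is closed and bounded below, and its domain contains $C_0^\infty(\Omega)$. As in \cite{IMP}, $H_\Omega$ is the associated self-adjoint operator in $L^2(\Omega)$, and $f(H_\Omega)$ is extended by zero on $L^2(\Omega)^\perp$. Since $\lambda-t\le g_\lambda(t)$, the spectral theorems for $H$ and $H_\Omega$ give, for $v\in D(h_\Omega)$,
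\begin{align}
\lambda\|v\|^2-h(v)&\le(g_\lambda(H)v,v),\label{var1}\\
\lambda\|v\|^2-h(v)&\le(g_\lambda(H_\Omega)v,v).\label{var2}
\end{align}

\begin{proposition}\label{riesz}
The operator $H_\Omega$ has compact resolvent, and (\ref{key}) holds for every $\lambda\in\R$.
\end{proposition}

\begin{proof}
Put $E:=E_\lambda(H)$ and $G:=g_\lambda(H)=(\lambda-H)E$.

1. By (\ref{var1}) and Corollary \ref{local}, every finite orthonormal family $\{v_j\}\subset D(h_\Omega)$ satisfies
$$\sum_j[\lambda-h(v_j)]\le\sum_j(Gv_j,v_j)\le\tr[\one_\Omega G\one_\Omega]<\infty.$$
If the $v_j$ lie in $\Ran E_{\lambda-1}(H_\Omega)$, each term on the left is at least $1$, so this space is finite dimensional. As $\lambda$ is arbitrary, $H_\Omega$ has compact resolvent. Taking for $v_j$ its eigenfunctions with eigenvalues below $\lambda$ gives the first inequality in (\ref{key}).

2. Let $w:=w_{\partial\Omega}$ and
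$$\chi:=1-e^{-\dist(\cdot,\Omega^c)/2}=\one_\Omega\,(1-w^2).$$
This function is Lipschitz, and
\begin{equation}\label{chi}
0\le\chi\le\one_\Omega\le\chi^2+2w^2,\qquad|\nabla\chi|\le w\quad\text{a.e.}
\end{equation}
Indeed, $|\nabla\chi|\le w^2/2$ a.e.\ on $\Omega$, while each point of $\Omega^c$ is a minimum of $\chi$, so the gradient vanishes there whenever it exists.

Let $\{u_j\}$ be an orthonormal basis of $\Ran E$. By Lemma \ref{ims}, $\chi u_j\in D(h_\Omega)$. The same lemma and (\ref{var2}) give
$$
(g_\lambda(H_\Omega)\chi u_j,\chi u_j)\ge\lambda\|\chi u_j\|^2-h(\chi u_j)\ge\re(\chi Gu_j,\chi u_j)-\kappa\|wu_j\|^2.
$$
We sum over $j$. On the left we get $\|g_\lambda(H_\Omega)^{1/2}\chi E\|_{\Y_2}^2$, which is at most $\tr g_\lambda(H_\Omega)$ because $\|\chi E\|\le1$. The operators $\chi E$ and $\chi G=\chi EG$ are Hilbert--Schmidt by Corollary \ref{local}, so $\sum_j(\chi Gu_j,\chi u_j)=\tr[(\chi E)^*\chi G]=\tr[\chi G\chi]$. Thus
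$$\tr[\chi G\chi]\le\tr g_\lambda(H_\Omega)+\kappa\|wE\|_{\Y_2}^2.$$
For real bounded $\psi$ one has $\tr[\psi G\psi]=\sum_j\int\psi^2|G^{1/2}u_j|^2dx$. Hence (\ref{chi}) and $0\le G\le(\beta+|\lambda|)E$ imply
$$\tr[\one_\Omega G\one_\Omega]\le\tr[\chi G\chi]+2(\beta+|\lambda|)\|wE\|_{\Y_2}^2.$$
Finally, $\|wE\|_{\Y_2}^2\le C_\lambda|\widetilde\Omega|$ by Proposition \ref{trace} with $X=\partial\Omega$. This proves the second inequality in (\ref{key}).
\end{proof}

\section{Proof of Theorem 1.1}

Put $\Delta_\Omega(f):=\int f\,d\mu_\Omega-\int f\,d\mu^D_\Omega$ and $r_\Omega:=|\widetilde\Omega|/|\Omega|$. It suffices to show that $\Delta_\Omega(f)\to0$ as $\F\ni\Omega\to\RR$, for each $f\in C_0(\R)$.

Let $f$ be supported in $[-\lambda,\lambda]$ and let $\delta>0$. Choose a continuous piecewise affine function $f_\delta$, with finitely many nodes $\lambda_i$ and support in the same interval, such that $|f-f_\delta|\le\delta$. If $c_i$ is the jump of $f_\delta'$ at $\lambda_i$, then $f_\delta=\sum_ic_ig_{\lambda_i}$, because the difference of the two sides is affine and vanishes near $+\infty$. So (\ref{key}) gives
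$$|\Delta_\Omega(f_\delta)|\le r_\Omega\sum_i|c_i|\,C_{\lambda_i}.$$
Moreover $|f-f_\delta|\le\delta g_{\lambda+1}$. By the first inequality in (\ref{key}) and Corollary \ref{local},
$$|\Delta_\Omega(f-f_\delta)|\le2\delta\int g_{\lambda+1}\,d\mu_\Omega\le C_\lambda\,\delta\,(1+r_\Omega).$$
Given $\epsilon>0$, fix $\delta$ so that $C_\lambda\delta<\epsilon/2$. By (iv), the sum of the two bounds is less than $\epsilon$ for all $\Omega\in\F$ containing a sufficiently large ball $B(0;m)$. \qed

\section{Proof of Theorem 1.2}

As in \cite{I,IMP}, we use magnetic translations. For $\gamma\in\Gamma$ the $1$-form $A-A(\cdot-\gamma)$ is closed by (v), so it equals $d\varphi_\gamma$ for a real $\varphi_\gamma\in C^\infty_{\rm pol}(\RR)$. Then
$$\omega(x,y)=e^{i\varphi_\gamma(x)}\,\omega(x-\gamma,y-\gamma)\,e^{-i\varphi_\gamma(y)}.$$
Consequently the unitary operator $U_\gamma u:=e^{i\varphi_\gamma}u(\cdot-\gamma)$ leaves $q_A$ invariant. It maps $\Sw(\RR)$ onto itself, so it preserves $h_A$ and its domain. Since $V$ is periodic and $D(h)=\{u\in D(h_A)\mid\int|V||u|^2<\infty\}$, it also preserves $h$, and therefore commutes with $H$.

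By linearity we may take $0\le f\in C_0(\R)$. The formula $\nu(Y):=\|\one_Yf(H)^{1/2}\|_{\Y_2}^2=\tr[\one_Yf(H)\one_Y]$ defines a Borel measure on $\RR$. It is finite on bounded sets by Corollary \ref{local}, and $\Gamma$-invariant because $U_\gamma\one_YU_\gamma^{-1}=\one_{Y+\gamma}$.

Split $\nu(\Omega)-\nu(F)|\Omega|/|F|$ into the contributions of the cells $F+\gamma$. A cell that misses $\partial\Omega$ lies in $\Omega$ or in $\Omega^c$, and contributes zero. Every other cell contributes at most $\nu(F)$ in absolute value. On such a cell $w_{\partial\Omega}^2\ge e^{-({\rm diam}\,F)/2}$, so by Lemma \ref{volume} there are at most $C|\widetilde\Omega|$ of them, with $C$ depending only on $F$. Hence
$$\Big|\int f\,d\mu_\Omega-\frac{\nu(F)}{|F|}\Big|\le C\,\nu(F)\,\frac{|\widetilde\Omega|}{|\Omega|}.$$
By (iv), $\mu$ exists and is the measure representing the positive functional $f\mapsto|F|^{-1}\tr_\Gamma f(H)$. Theorem \ref{main} gives the same conclusion for $\mu^D$. \qed

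\begin{thebibliography}{HLMW}

\bibitem[Ag]{Ag} S. Agmon: {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem[Be]{Be} F. A. Berezin: {\it Covariant and contravariant symbols of operators}, Math. USSR Izv. {\bf 6} (1972), 1117--1151.

\bibitem[CMS]{CMS} R. Carmona, W. C. Masters and B. Simon: {\it Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions}, J. Funct. Anal. {\bf 91} (1990), 117--142.

\bibitem[DIM]{DIM} S. Doi, A. Iwatsuka and T. Mine: {\it The uniqueness of the integrated density of states for the Schr\"odinger operators with magnetic fields}, Math. Z. {\bf 237} (2001), 335--371.

\bibitem[F]{F} R. L. Frank: {\it Weyl's law under minimal assumptions}, arXiv:2202.00323.

\bibitem[FG]{FG} R. L. Frank and L. Geisinger: {\it Refined semiclassical asymptotics for fractional powers of the Laplace operator}, J. Reine Angew. Math. {\bf 712} (2016), 1--37; arXiv:1105.5181.

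\bibitem[FLW]{FLW} R. L. Frank, M. Loss and T. Weidl: {\it P\'olya's conjecture in the presence of a constant magnetic field}, J. Eur. Math. Soc. {\bf 11} (2009), 1365--1383; arXiv:0710.1078.

\bibitem[HS]{HS} D. Hundertmark and B. Simon: {\it A diamagnetic inequality for semigroup differences}, J. Reine Angew. Math. {\bf 571} (2004), 107--130.

\bibitem[HLMW]{HLMW} T. Hupfer, H. Leschke, P. M\"uller and S. Warzel: {\it Existence and uniqueness of the integrated density of states for Schr\"odinger operators with magnetic fields and unbounded random potentials}, Rev. Math. Phys. {\bf 13} (2001), 1547--1581.

\bibitem[Ic]{Ic} T. Ichinose: {\it Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals}, in Mathematical Physics, Spectral Theory and Stochastic Analysis, Oper. Theory Adv. Appl. {\bf 232}, Birkh\"auser, 2013; arXiv:1403.5889.

\bibitem[I]{I} V. Iftimie: {\it Uniqueness and existence of the integrated density of states for Schr\"odinger operators with magnetic field and electric potential with singular negative part}, Publ. Res. Inst. Math. Sci. {\bf 41} (2005), 307--327.

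\bibitem[IMP1]{IMP1} V. Iftimie, M. M\u antoiu and R. Purice: {\it Magnetic pseudodifferential operators}, Publ. Res. Inst. Math. Sci. {\bf 43} (2007), 585--623.

\bibitem[IMP]{IMP} V. Iftimie, M. M\u antoiu and R. Purice: {\it Unicity of the integrated density of states for relativistic Schr\"odinger operators with regular magnetic fields and singular electric potentials}, arXiv:0907.5584.

\bibitem[L]{L} E. H. Lieb: {\it The classical limit of quantum spin systems}, Comm. Math. Phys. {\bf 31} (1973), 327--340.

\bibitem[LY]{LY} E. H. Lieb and H.-T. Yau: {\it The stability and instability of relativistic matter}, Comm. Math. Phys. {\bf 118} (1988), 177--213.

\bibitem[N]{N} S. Nakamura: {\it A remark on the Dirichlet--Neumann decoupling and the integrated density of states}, J. Funct. Anal. {\bf 179} (2001), 136--152.

\bibitem[RS]{RS} M. Reed and B. Simon: {\it Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

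\end{thebibliography}

\end{document}
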